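# Solitons and singularities of the Hermitian curvature flow on all complex Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach to each complex Lie algebra a number $\kappa\ge 0$ that governs the Hermitian curvature flow of left-invariant metrics. After rescaling, every solution on a non-abelian group converges to an expanding soliton if $\kappa<1$ and to a steady soliton if $\kappa=1$. If $\kappa>1$, every solution has a finite-time singularity modelled on a shrinking soliton. We also classify left-invariant solitons of all signs, up to the nilpotent case. They are algebraic, unique and globally attracting.

## 1. Introduction

Let $G$ be a simply connected, non-abelian complex Lie group, with Lie algebra $\mathfrak g$ and nilradical $\mathfrak n$. All metrics and all solutions are left-invariant and Hermitian. The Hermitian curvature flow (HCF) of Streets and Tian [ST] is
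$$\partial_tg=-K(g),$$
where $K$ is given by (2) below.

A *soliton* is a metric with $K(g)=cg+\mathcal L_Xg$ for some $c\in\mathbb R$ and some real holomorphic vector field $X$. We do not assume that $X$ is complete. The soliton is *expanding*, *steady* or *shrinking* if $c<0$, $c=0$ or $c>0$. It is *semi-algebraic* if $X$ can be chosen to generate automorphisms, and *algebraic* if $K-cI$ is a derivation of $\mathfrak g$.

### Previous results

Pujia [P, Theorem 1.1] characterised the expanding semi-algebraic solitons by four conditions:

- $\mathfrak r=\mathfrak n^\perp$ is a reductive subalgebra;
- the metric on $\mathfrak n$ is an expanding algebraic soliton;
- the action of $\mathfrak r$ on $\mathfrak n$ satisfies a normality condition;
- the metric on $\mathfrak r$ solves a further curvature equation.

That theorem does not decide when the last equation can be solved, and it does not cover steady or shrinking solitons.

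For *unimodular* $G$, Lafuente, Pujia and Vezzoni [LPV] proved that every solution is immortal and subconverges, after rescaling, to an expanding soliton. They also proved that algebraic solitons are unique up to homothety. In that case the HCF is a moment map flow, whose critical points were described by Lauret [L1].

For the flow on non-unimodular groups I know only of computations in low dimensions; see [LPV, §4] and [PP]. The results of [S] concern a different equation, the positive HCF.

### New results

Put $\tau(X)=\operatorname{tr}\operatorname{ad}X$, and let $\lambda_i(X)$ be the eigenvalues of $\operatorname{ad}X$, with multiplicity. Define $\kappa=0$ if $\tau=0$, and otherwise
$$\kappa=\sup_{\tau(X)\ne0}\ \frac{\left|\sum_i\lambda_i(X)\right|^2}{\sum_i|\lambda_i(X)|^2}.$$

**Theorem A.**

1. Every soliton on $G$ is algebraic, and its constant $c$ has the sign of $\kappa-1$. There is at most one soliton up to scaling and automorphisms.
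2. Let $\kappa\ge1$. A soliton exists if and only if $\ker\tau$ is abelian and $\operatorname{ad}X|_{\ker\tau}$ is diagonalisable for $X\notin\ker\tau$. The solitons are then exactly the metrics for which this operator is normal.
3. Let $\kappa<1$. A soliton exists if and only if $\mathfrak n$ admits a soliton and $\mathfrak g=(\mathfrak s\oplus\mathfrak a)\ltimes_\theta\mathfrak n$, with $\mathfrak s$ semisimple, $\mathfrak a$ abelian and $\theta(\mathfrak a)$ diagonalisable.

In case 3, the soliton with $c=-\frac12$ has the following form. The spaces $\mathfrak s,\mathfrak a,\mathfrak n$ are orthogonal. On $\mathfrak n$ it is a soliton with constant $-\frac12$, for which $\mathfrak a$ acts by normal operators and a compact real form $\mathfrak k$ of $\mathfrak s$ acts by skew-Hermitian ones. On the other two summands,
$$
h(X,Y)=\begin{cases}-\frac12B_{\mathfrak s}(X,\bar Y)+\operatorname{tr}\theta(X)\theta(Y)^*,&X,Y\in\mathfrak s,\\[2pt]
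\operatorname{tr}\theta(X)\theta(Y)^*-\tau(X)\overline{\tau(Y)},&X,Y\in\mathfrak a.\end{cases}\tag{1}
$$
Here $B_{\mathfrak s}$ is the Killing form and $\bar Y$ is the conjugate of $Y$ with respect to $\mathfrak k$.

We say that a family of metrics on $\mathfrak g$ *converges* to a metric Lie algebra if the structure constants converge in suitable unitary bases. This is the convergence from which Cheeger–Gromov subconvergence is deduced in [LPV].

**Theorem B.** Let $g_t$, $t\in[0,T)$, be any maximal solution of the HCF on $G$.

1. If $\kappa<1$, then $T=\infty$ and $g_t/t$ converges to a non-abelian expanding soliton that depends only on $\mathfrak g$. Moreover, $t|\tau|_{g_t}^2\to2\kappa/(1-\kappa)$.
2. If $\kappa=1$, then $T=\infty$ and $t|\tau|^2_{g_t}\to\infty$. The metrics $|\tau|^2_{g_t}\,g_t$ converge to a non-abelian steady soliton that depends only on $\mathfrak g$.
3. If $\kappa>1$, then $T<\infty$ and $g_t/(T-t)$ converges to a non-abelian shrinking soliton.

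No passage to subsequences is needed.

**Corollary C.** If $G$ admits a soliton, then every solution converges to it after rescaling. On any $G$, every ancient solution is a steady or shrinking soliton.

Theorem A removes the hypotheses "expanding" and "semi-algebraic" from [P], solves the remaining equation, and proves uniqueness. Theorem B removes unimodularity from [LPV]. In the unimodular case, the existence criterion and the uniqueness of the limit are essentially consequences of classical moment map theory. The main new content is the non-unimodular case.

**Examples.**

- For $\mathbb C\ltimes\mathbb C^2$ with action $\operatorname{diag}(1,\lambda)$, the number $\kappa-1$ has the sign of $\operatorname{Re}\lambda$.
- For a Borel subalgebra of a semisimple algebra $\mathfrak l$, $\kappa$ is eight times the squared Killing norm of the Weyl vector. By the Freudenthal–de Vries formula, $\kappa=\frac13\dim\mathfrak l$. In rank at least two, there is therefore no soliton, and every solution becomes singular.
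- The algebra $\mathfrak g_3(\alpha)$, $\alpha\neq0$, left open in [P, §4], is $\mathbb C\ltimes\mathbb C^3$ with action the companion matrix of $x^3-\alpha x-\alpha$. It has a soliton exactly when $\alpha\ne27/4$.

The proof rests on two facts. After a constant change of time, $|\tau|^{-2}$ is concave (§3), and along an immortal solution its slope tends to exactly $1/\kappa-1$ (§4). The second fact comes from a monotone quantity that combines this concavity with the $\beta$-volume of Böhm and Lafuente [BL1]. Its form is modelled on the expander entropy of [FIN].

## 2. Preliminaries

We identify $g$ with a Hermitian inner product $h$ on $\mathfrak g$, and Hermitian forms with Hermitian operators. Derivations are complex linear. Put $\langle B,B'\rangle=\operatorname{tr}BB'^*$. Write $\mu$ for the bracket, with $|\mu|^2=\sum_{i<j}|[e_i,e_j]|^2$ in a unitary basis. Then $|\operatorname{ad}X|\le|\mu||X|$. Define
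$$h(MX,Y)=-\langle\operatorname{ad}X,\operatorname{ad}Y\rangle+\sum_{i<j}h(X,[e_i,e_j])\,h([e_i,e_j],Y),$$
and define $H$ by $h(X,H)=\tau(X)$. By [LPV, §2.1], where $M$ denotes half of our $M$,
$$2K=P-\operatorname{ad}H-(\operatorname{ad}H)^*,\qquad P:=M+\tau\otimes\bar\tau.\tag{2}$$

Put $s=t/2$, and pull $g_t$ back by the automorphisms $a(s)$ solving $a'=-\operatorname{ad}(H_{g_{2s}})\,a$, $a(0)=I$. This reversible change turns the HCF into
$$h'=-P(h).\tag{3}$$
We work with (3) from now on. A solution extends past a finite time if $|\mu|$ stays bounded, because $|P|\le C|\mu|^2$.

Let $\pi(B)\mu=B\mu(\cdot,\cdot)-\mu(B\cdot,\cdot)-\mu(\cdot,B\cdot)$. This is a representation with $\pi(B)^*=\pi(B^*)$. Expanding the definition of $M$ gives the moment map identity $\operatorname{tr}MB=\langle\pi(B)\mu,\mu\rangle$. Hence $\operatorname{tr}M=-|\mu|^2$, and every derivation $B$ satisfies
$$\operatorname{tr}MB=0,\qquad \operatorname{tr}M[B,B^*]=|\pi(B^*)\mu|^2.\tag{4}$$
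Skew-Hermitian derivations generate isometric automorphisms, so they commute with $M$. It follows that $[B,M]=0$ whenever $B$ and $B^*$ are both derivations.

Call a metric on a Lie algebra *critical* if $M+I$ is a derivation. Every metric on an abelian algebra is critical. The next lemma is essentially known (see [L1] and [J]); we include a proof.

**Lemma 1.** Let $h$ be a critical metric on a complex Lie algebra $\mathfrak l$, and put $E=M+I$.

(a) $E\ge0$.

(b) The nilradical of $\mathfrak l$ is $\operatorname{im}E$, and $h$ restricts to a critical metric on it. The subalgebra $\mathfrak r=\ker E$ is reductive, and its centre acts by normal operators.

(c) Every compact connected group of automorphisms of $\mathfrak l$ preserves some critical metric.

*Proof.* If $B$ is a derivation with $[E,B]=\varepsilon B$, then (4) gives
$$\varepsilon|B|^2=|\pi(B^*)\mu|^2.\tag{5}$$
Let $EX=\varepsilon X$ with $X\neq0$. If $X$ is central, then $h(MX,X)\ge0$, so $\varepsilon\ge1$. Otherwise (5), applied to $B=\operatorname{ad}X$, gives $\varepsilon\ge0$. This proves (a). It also shows that for $0\ne X\in\mathfrak r$, the operator $(\operatorname{ad}X)^*$ is a nonzero derivation.

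(b) The nilpotent ideal $\operatorname{im}E$ lies in the nilradical $\mathfrak m$. Let $X\in\mathfrak m\cap\mathfrak r$. Then $\operatorname{ad}X$ maps each term of $\mathfrak l\supset\mathfrak m\supset[\mathfrak m,\mathfrak m]\supset[\mathfrak m,[\mathfrak m,\mathfrak m]]\supset\cdots$ into the next, while the derivation $(\operatorname{ad}X)^*$ preserves each term. So $|\operatorname{ad}X|^2=0$, and $X=0$. Thus $\mathfrak m=\operatorname{im}E$, and $\mathfrak r\cong\mathfrak l/\mathfrak m$ is reductive.

If $X$ is central in $\mathfrak r$, then $B=(\operatorname{ad}X)^*$ vanishes on $\mathfrak r$. Hence $[B,\operatorname{ad}X]=\operatorname{ad}(BX)=0$.

Let $\theta_i$ be the actions on $\mathfrak m$ of a unitary basis of $\mathfrak r$. The $\mathfrak m$-block of $M$ is
$$M_{\mathfrak m}+\textstyle\sum_i[\theta_i,\theta_i^*].\tag{6}$$
The sum is a derivation of $\mathfrak m$, so $M_{\mathfrak m}+I$ is one too.

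(c) By (5), $\operatorname{Der}\mathfrak l=\operatorname{Der}_0\oplus\operatorname{Der}_+$, the sum of the zero and the positive eigenspaces of $[E,\cdot]$, and $\operatorname{Der}_0$ is closed under adjoints. Let $\mathsf K_0$ be the identity component of the group of unitary automorphisms. Let $\mathsf K\supset\mathsf K_0$ be a maximal compact subgroup of $\operatorname{Aut}(\mathfrak l)^0$; it is connected.

Modulo $\operatorname{Lie}\mathsf K_0$, any $B\in\operatorname{Lie}\mathsf K$ has Hermitian $\operatorname{Der}_0$-component. Such a $B$ is block triangular with real eigenvalues, so compactness forces $B=0$. Thus $\mathsf K=\mathsf K_0$, and (c) follows from the conjugacy of maximal compact subgroups. ∎

We use two theorems from geometric invariant theory. Let $Z$ be a Hermitian vector space and $0\ne\mu\in\Lambda^2Z^*\otimes Z$.

**(K) Kempf, Kirwan, Ness** ([Ke], [Ki], [N]; see [BL2] for this formulation). There is a Hermitian operator $\beta\ne0$ on $Z$, with eigenvalues $\beta_1<\dots<\beta_p$ and eigenspaces $Z_i$, with the following properties.

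- $\mu$ is a sum of eigenvectors of $\pi(\beta)$ with eigenvalues $\ge|\beta|^2$.
- Its component $\mu_0$ of eigenvalue $|\beta|^2$ satisfies $0\notin\overline{L\cdot\mu_0}$, where $L=\{(l_i)\in\prod GL(Z_i):\sum\beta_i\log|\det l_i|=0\}$.
- The stabiliser of $\mu$ preserves each $F_i=Z_i\oplus\dots\oplus Z_p$.

**(N) Second Ness uniqueness theorem** ([GRS, Chapter 6]). Consider the function $|M|^2/|\mu|^4$ on projective space. Any two points of $\overline{GL(Z)\cdot[\mu]}$ at which it equals its infimum over the orbit lie in the same $U(Z)$-orbit.

We apply (K) to the nilradical, following [L2] and [BL1]. Determinants of metrics are always taken in fixed bases.

**Lemma 2.** There are a filtration $\mathfrak n=F_1\supset\dots\supset F_{p+1}=0$ and numbers $\varepsilon_i\ge0$, $\nu\ge0$ with the following properties. For a metric $h$ on $\mathfrak g$, let $E_h$ act by $\varepsilon_i$ on $F_i\cap F_{i+1}^\perp$ and by $0$ on $\mathfrak n^\perp$. Put
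$$\psi(h)=\sum_i(\varepsilon_i-1)\log\det h_{F_i/F_{i+1}}.$$

(a) On any subalgebra $\mathfrak l\supset\mathfrak n$, the operator $J_{\mathfrak l}=(I-E_h)|_{\mathfrak l}$ satisfies
$$\operatorname{tr}J_{\mathfrak l}=|J_{\mathfrak l}|^2=\dim(\mathfrak l/\mathfrak n)+\nu,\qquad\langle M_{\mathfrak l},J_{\mathfrak l}\rangle\le-|\mu_{\mathfrak l}|^2 .$$

(b) If $\mathfrak n$ is abelian, then $\nu=\psi=0$. Otherwise $\nu>0$ and $\psi(h)\le\nu\log|\mu_{\mathfrak n}|_h^2+C$, with $C$ independent of $h$.

*Proof.* If $\mathfrak n$ is abelian, take $p=1$ and $\varepsilon_1=1$. Otherwise apply (K) to $\mu_{\mathfrak n}$ with a background metric $h_0$, and put $\nu=|\beta|^{-2}$ and $\varepsilon_i=1+\nu\beta_i$.

We first show that $\varepsilon_i\ge0$. The element $\mu_0=\lim_{x\to\infty}e^{-x(I+\nu\beta)}\cdot\mu_{\mathfrak n}$ is a Lie bracket. So is a point $\mu_1$ of least norm in $\overline{L\cdot\mu_0}$. Since $\pi(\beta)\mu_1=|\beta|^2\mu_1$, the operator $M_{\mu_1}$ commutes with $\beta$. By minimality it is orthogonal to the Hermitian elements of $\operatorname{Lie}L$. Hence $M_{\mu_1}=|\mu_1|^2\beta$.

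Taking traces gives $\operatorname{tr}\beta=-1$, which yields the trace identities in (a). If we scale $\mu_1$ so that $|\mu_1|^2=\nu$, it is critical with derivation $I+\nu\beta$. Lemma 1(a) then gives $\varepsilon_i\ge0$.

Each $F_i$ is an ideal of $\mathfrak g$, by the last part of (K). Together with the first part of (K) and $\varepsilon_i\ge0$, this shows that $\mu_{\mathfrak l}$ is a sum of eigenvectors of $\pi(E_h)$ with nonnegative eigenvalues. The same is true when $\mathfrak n$ is abelian. So $\langle M_{\mathfrak l},E_h\rangle\ge0$, which completes (a).

For (b), identify $F_i\cap F_{i+1}^\perp\cong F_i/F_{i+1}\cong Z_i$. The component of $\mu_{\mathfrak n}$ in $\ker\pi(E_h)$ becomes $\mu_0$, and $h$ becomes $h_0(l\cdot,l\cdot)$ for some $l\in\prod GL(Z_i)$. Write $l=e^{x\beta}l'$ with $l'\in L$. Up to an additive constant, $\psi=2x$. Also
$$|\mu_{\mathfrak n}|_h^2\ge|l\cdot\mu_0|^2\ge e^{2x/\nu}\inf_{l''\in L}|l''\cdot\mu_0|^2,$$
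and the infimum is positive. ∎

## 3. Splitting off the trace direction

Let $\mathfrak u=\ker\tau$, $m=\dim\mathfrak u$ and $z=|\mu_{\mathfrak u}|^2$.

Suppose $\tau\ne0$. Let $A_0\perp\mathfrak u$ be the vector with $\tau(A_0)=1$, and put
$$r=|A_0|^2=|\tau|^{-2},\qquad D_0=\operatorname{ad}A_0|_{\mathfrak u},\qquad w=|D_0|^2 .$$
Then $|\mu|^2=z+w/r$. Put $A=A_0/\sqrt r$, $D=D_0/\sqrt r$ and $R=[D,D^*]$. Define $\zeta\in\mathfrak u$ by $h(\zeta,U)=\langle D,\operatorname{ad}_{\mathfrak u}U\rangle$. With respect to $\mathfrak g=\mathbb CA\oplus\mathfrak u$, the definition of $M$ gives
$$P_\alpha:=M+\alpha\,\tau\otimes\bar\tau=\begin{pmatrix}(\alpha-w)/r&-\zeta^*\\-\zeta&M_{\mathfrak u}+R\end{pmatrix}.\tag{7}$$
Thus $P_0=M$ and $P_1=P$. Finally, put
$$\mathcal Q=|R|^2+|\pi(D^*)\mu_{\mathfrak u}|^2+2|\zeta|^2 .$$
If $\tau=0$, we set $R=0$ and $\mathcal Q=0$.

**Lemma 3.** Along (3) we have $z'\le-z^2/m$, so $z\le m/s$. If $\tau\ne0$, then
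$$r'=w-1,\qquad A_0'=-\sqrt r\,\zeta,\qquad w'=-r\mathcal Q.\tag{8}$$
In particular, $r$ is concave.

*Proof.* The metric on $\mathfrak u$ has derivative $-(M_{\mathfrak u}+R)$. By (4), $\langle M_{\mathfrak u},R\rangle=|\pi(D^*)\mu_{\mathfrak u}|^2\ge0$. Hence
$$z'=-\langle M_{\mathfrak u}+R,M_{\mathfrak u}\rangle\le-|M_{\mathfrak u}|^2\le-z^2/m.$$

Since $A_0'\in\mathfrak u$, we have $r'=-h(PA_0,A_0)=w-1$. Differentiating $h(A_0,U)=0$ for fixed $U\in\mathfrak u$ gives the formula for $A_0'$. Finally,
$$w'=-\langle M_{\mathfrak u}+R,[D_0,D_0^*]\rangle+2\operatorname{Re}\langle D_0,\operatorname{ad}_{\mathfrak u}A_0'\rangle=-r\mathcal Q.\qquad∎$$

We next relate $w$ to $\kappa$. Fix a composition series $\mathfrak u=\mathfrak u_1\supset\mathfrak u_2\supset\cdots$ of the $\mathfrak g$-module $\mathfrak u$. Let $\sigma$ be the representation of $\mathfrak g$ on $\bigoplus_j\mathfrak u_j/\mathfrak u_{j+1}$. A metric $h$ identifies this space with $\mathfrak u$, and $\sigma(X)$ is then the block diagonal part of $\operatorname{ad}X|_{\mathfrak u}$.

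Let $m_j$ be the dimension of the $j$-th factor, and let $m_j\chi_j(X)$ be the trace of $X$ on it. Define Hermitian forms
$$k_h(X,Y)=\langle\sigma(X),\sigma(Y)\rangle,\qquad b(X,Y)=\sum_jm_j\chi_j(X)\overline{\chi_j(Y)}.$$
We use three standard facts. The radical acts by scalars on each irreducible factor. The nilradical consists of the ad-nilpotent elements of the radical. The characters $\chi_j$ vanish on a Levi subalgebra $\mathfrak s$.

It follows that $k_h(X,Y)=b(X,Y)$ if $X$ or $Y$ lies in $\operatorname{rad}\mathfrak g$. Both forms descend to $\mathfrak g/\mathfrak n$, and $b$ is positive definite on $\operatorname{rad}\mathfrak g/\mathfrak n$.

Suppose $\tau\ne0$. Choose $A_*\in\operatorname{rad}\mathfrak g$ minimising $b(X,X)$ on $\{\tau=1\}$. Then $b(A_*,\mathfrak u)=0$. If $\tau(X)=1$, Cauchy–Schwarz on each factor gives
$$\textstyle\sum_i|\lambda_i(X)|^2\ge b(X,X)\ge b(A_*,A_*),$$
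with equality for $X=A_*$. So $b(A_*,A_*)=1/\kappa$.

Let $U\in\mathfrak u\cap\mathfrak n^\perp$ represent $A_0-A_*$ modulo $\mathfrak n$. We obtain an orthogonal decomposition
$$D_0=\sigma(A_*)+\sigma(U)+N,\qquad w=\frac1\kappa+|\sigma(U)|^2+|N|^2,\tag{9}$$
where $N$ is strictly block triangular. If $\Gamma$ acts by $j$ on the $j$-th block, then
$$|N|^2\le\langle[\Gamma,D_0],D_0\rangle=\langle\Gamma,[D_0,D_0^*]\rangle\le|\Gamma|\,r|R|.\tag{10}$$

The next lemma holds whether or not $\tau$ vanishes. Put $d=\dim\mathfrak u/\mathfrak n$ and $\delta=\log\det h_{\mathfrak u/\mathfrak n}$, with $\delta=0$ if $d=0$.

**Lemma 4.** Relative to the quotient metric, the $d$ eigenvalues of $k_h$ on $\mathfrak u/\mathfrak n$ are at most $z$. Their product is at least $c_0e^{-\delta}$, where $c_0>0$ does not depend on $h$.

*Proof.* For $Y\in\mathfrak u$ we have $|\sigma(Y)|^2\le|\operatorname{ad}_{\mathfrak u}Y|^2\le z|Y|^2$. This proves the first claim.

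The decomposition $\mathfrak u/\mathfrak n=\mathfrak s\oplus(\mathfrak u\cap\operatorname{rad}\mathfrak g)/\mathfrak n$ is $k_h$-orthogonal. On the second summand, $k_h$ is the fixed positive definite form $b$. Let $X_i$ be a fixed basis of $\mathfrak s$. The Cauchy–Schwarz inequality for $\bigwedge_i\sigma(X_i)$ and $\bigwedge_i\sigma(X_i)^*$ gives
$$\det\big(k_h(X_i,X_j)\big)\ge\big|\det\big(\operatorname{tr}\sigma(X_i)\sigma(X_j)\big)\big|.$$
The right side does not depend on $h$. It is nonzero by Cartan's criterion, because $\sigma|_{\mathfrak s}$ is faithful. ∎

## 4. An entropy and the existence time

Consider a solution of (3) on $[0,\infty)$. Constants $C$ may depend on the solution.

If $\tau\ne0$, then $r$ is positive and concave on $[0,\infty)$, so $\rho:=r'/r\ge0$. By (8),
$$\rho'=-\rho^2-\mathcal Q.\tag{11}$$
Write $J=J_{\mathfrak u}$ and $\Delta=sM_{\mathfrak u}+J$. Define
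$$\mathcal W=sz+\delta-\psi-(d+\nu)\log s,\qquad\mathcal V=s\rho+\log(r/s),$$
with $\mathcal V=0$ if $\tau=0$.

**Proposition 5.** We have
$$\mathcal V'\le-s\mathcal Q,\qquad\Big(\mathcal W+\tfrac12\mathcal V\Big)'\le-\frac{|\Delta|^2}{2s},\qquad\mathcal W\ge\delta-d\log s-C\ge-C'.$$

*Proof.* If $\tau\ne0$, (11) gives $\mathcal V'=-(s\rho-1)^2/s-s\mathcal Q$. This proves the first inequality.

Differentiating the determinants gives $(\delta-\psi)'=-\langle M_{\mathfrak u}+R,J\rangle$. By Lemma 2(a), $z\le-\langle M_{\mathfrak u},J\rangle$ and $|J|^2=d+\nu$. Therefore
$$\begin{aligned}
\mathcal W'&=z-s\langle M_{\mathfrak u}+R,M_{\mathfrak u}\rangle-\langle M_{\mathfrak u}+R,J\rangle-\frac{|J|^2}s\\
&\le-\frac{|\Delta|^2}s-\langle R,\Delta\rangle\le-\frac{|\Delta|^2}{2s}+\frac s2|R|^2 .
\end{aligned}$$
Since $|R|^2\le\mathcal Q$, the second inequality follows.

Finally, $|\mu_{\mathfrak n}|^2\le z\le m/s$. So Lemma 2(b) gives $\psi+\nu\log s\le C$, and Lemma 4 gives $c_0e^{-\delta}\le(m/s)^d$. ∎

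**Proposition 6.** A solution is immortal if and only if $\kappa\le1$. If $0<\kappa\le1$, then
$$w\to1/\kappa,\qquad r/s\to1/\kappa-1\qquad(s\to\infty).$$

*Proof.* If $\kappa=0$, then $|\mu|^2=z$ is nonincreasing. If $0<\kappa\le1$, then $w\ge1$ by (9). So $r$ is nondecreasing, and $|\mu|^2=z+w/r$ is again nonincreasing. In both cases the solution is immortal.

Conversely, take an immortal solution with $\tau\ne0$. Then $w$ decreases to some $w_\infty\ge1$, and $r/s\to w_\infty-1$. It suffices to prove that $w_\infty=1/\kappa$.

For $s\ge1$, Proposition 5 and $\mathcal V\ge\log(r/s)$ give
$$e^{\delta}\le Cs^d(s/r)^{1/2}.$$
By Lemma 4 and $z\le m/s$, every eigenvalue of $k_h$ on $\mathfrak u/\mathfrak n$ is then at least $C^{-1}s^{-1}(r/s)^{1/2}$. So the vector $U$ in (9) satisfies
$$|U|^2\le Cs\,(s/r)^{1/2}\,|\sigma(U)|^2.$$

Pairing (9) with $\operatorname{ad}_{\mathfrak u}U$ gives
$$|\sigma(U)|^2=\sqrt r\,h(\zeta,U)-\langle N,\operatorname{ad}_{\mathfrak u}U\rangle\le\big(\sqrt r\,|\zeta|+\sqrt z\,|N|\big)|U|.$$
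Combining the last two estimates,
$$|\sigma(U)|^2\le Cs\,(s/r)^{1/2}\big(r|\zeta|^2+z|N|^2\big).$$
Put $q=s^2\mathcal Q$. Using (9), (10), $z\le m/s$ and the boundedness of $r/s$, we obtain
$$0\le w-\frac1\kappa\le C\Big(\frac rs\Big)^{1/2}\big(q+\sqrt q\big).\tag{12}$$

If $w_\infty>1$, then $\mathcal V$ is bounded below. Hence $\int_1^\infty q\,ds/s<\infty$, and $q\to0$ along a sequence $s_k\to\infty$.

If $w_\infty=1$, then $r/s\to0$. By (11) and $\rho\ge0$, we have $\int_s^{2s}\mathcal Q\le\rho(s)\le1/s$. So $q\le4$ somewhere in every interval $[s,2s]$.

In both cases the right side of (12) tends to zero along a sequence. Thus $w_\infty=1/\kappa$. ∎

## 5. The soliton equation

**Lemma 7.** Let $\alpha\in\{0,1\}$ and $\gamma\in\mathbb R$. The following are equivalent.

(i) $P_\alpha=\gamma I+B+B^*$ for some derivation $B$.

(ii) $M_{\mathfrak u}-\gamma I\in\operatorname{Der}\mathfrak u$ and, if $\tau\ne0$, also $\mathcal Q=0$ and $\gamma r=\alpha-w$.

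(iii) $P_\alpha-\gamma I$ is a derivation.

*Proof.* Assume (i), and first let $\tau\ne0$. As a function of the metric, $w$ is invariant under scaling and automorphisms. So its derivative in the direction $-P_\alpha$ vanishes. This derivative equals $-r\mathcal Q$, because the computation of $w'$ in Lemma 3 does not use the upper left entry of (7). Hence $\mathcal Q=0$.

Since $\operatorname{ad}(BX)=[B,\operatorname{ad}X]$ is traceless, $B$ maps $\mathfrak g$ into $\mathfrak u$. With $B_1=B|_{\mathfrak u}$, (7) now gives $\gamma r=\alpha-w$ and $M_{\mathfrak u}=\gamma I+B_1+B_1^*$. The last identity also holds if $\tau=0$. By (4),
$$|\pi(B_1^*)\mu_{\mathfrak u}|^2=\operatorname{tr}\big((\gamma I+B_1+B_1^*)[B_1,B_1^*]\big)=0.$$
So $B_1^*$ is a derivation, and (ii) holds.

Assume (ii). If $\tau=0$, this is (iii). Otherwise $D$ and $D^*$ are derivations of $\mathfrak u$, so $D$ commutes with $M_{\mathfrak u}$. Hence $P_\alpha-\gamma I=0\oplus(M_{\mathfrak u}-\gamma I)$ is a derivation of $\mathfrak g$.

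Finally, (iii) clearly implies (i). ∎

**Proposition 8.**

(a) A metric is a soliton with constant $c$ if and only if $P-2cI$ is a derivation. Every soliton is algebraic.

(b) A metric $h$ is a soliton with $c=-\frac12$ if and only if $h+\tau\otimes\bar\tau$ is critical.

(c) If $\mathfrak u$ is non-abelian, every soliton is expanding. If $\mathfrak u$ is abelian, a metric is a soliton if and only if $D_0$ is normal. In all cases $c$ has the sign of $\kappa-1$.

*Proof.* (a) Let $K=cg+\mathcal L_Xg$. Left-invariant $(1,0)$-fields $Y$ are holomorphic. So $[Y,X]=B(\cdot)Y$ for a holomorphic map $B:G\to\operatorname{End}\mathfrak g$, and the soliton equation reads $K=cI+B+B^*$. Thus $B+B^*$ is constant. Applying $\partial$ shows that $B$ is constant, and by the Jacobi identity $B$ is a derivation. By (2) and Lemma 7, $P-2cI$ is a derivation.

Conversely, suppose that $P-2cI$ is a derivation. If $\tau\ne0$, then $\mathcal Q=0$, so $D^*$ is a derivation of $\mathfrak u$ commuting with $D$. Hence $(\operatorname{ad}H)^*$ is a derivation of $\mathfrak g$. By (2), so is $K-cI$. Integrating this derivation to automorphisms of $G$ gives the required vector field.

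(b) This follows from (a) if $\tau=0$. Otherwise, adding $\tau\otimes\bar\tau$ replaces $r$ by $r+1$. It does not change $h|_{\mathfrak u}$, $A_0$, $w$, or whether $\mathcal Q$ vanishes. Now apply Lemma 7(ii), noting that $-r=1-w$ is equivalent to $-(r+1)=-w$.

(c) If $\mathfrak u$ is abelian, then $\tau\neq0$, and Lemma 7(ii) says that $D_0$ is normal and $2c=(1-w)/r$. All $X$ with $\tau(X)=1$ act on $\mathfrak u$ as $D_0$. So normality gives $w=1/\kappa$, and $c$ has the sign of $\kappa-1$.

If $\mathfrak u$ is non-abelian, (4) gives $|M_{\mathfrak u}|^2=-2cz$, so $c<0$. Scale $h$ so that $P=-I+E$ with $E$ a derivation. Then
$$h(s)=(1+s)\,h\big((1+s)^{-E}\cdot,\cdot\big)\tag{13}$$
is an immortal solution of (3). Either $\kappa=0$, or $w$ is constant and equal to $1+r(0)>1$. In the second case Proposition 6 gives $\kappa=1/w<1$. ∎

## 6. Proof of Theorem B

The claims about $T$ and about $t|\tau|^2=2s/r$ follow from Proposition 6. It remains to prove convergence.

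### The case $\kappa<1$

Here $\mathcal V$ is bounded below, so Proposition 5 gives
$$\int_1^\infty\big(|\Delta|^2+s^2\mathcal Q\big)\frac{ds}s<\infty.\tag{14}$$

Evolve a unitary basis by $e_i'=\frac12Pe_i$; it remains unitary. Its structure constants $\mu(s)$ satisfy $|\mu'|\le C|\mu|^3$. The metric $h/s$ has structure constants $\hat\mu=\sqrt s\,\mu(s)$. For $s\ge1$ these are bounded, by Lemma 3 and Proposition 6, and hence Lipschitz in $\log s$.

On the compact closure of this trajectory, $\tau$ vanishes either everywhere or nowhere. So the following function is continuous there:
$$f=\mathcal Q+\operatorname{dist}\big(M_{\mathfrak u},\ \{\text{Hermitian operators on $\mathfrak u$ with the spectrum of }-J\}\big)^2 .$$
We have $f(\hat\mu)\le s^2\mathcal Q+|\Delta|^2$. By (14) and uniform continuity in $\log s$, $f(\hat\mu)\to0$.

Let $(\mathfrak g_\infty,h_\infty)$ be any subsequential limit. Let $\tilde\mu$ and $\tilde M$ belong to the metric $\tilde h=h_\infty+\tau\otimes\bar\tau$ on $\mathfrak g_\infty$. This metric is a limit of the metrics $h/s+\tau\otimes\bar\tau$ on $\mathfrak g$. So $\tilde\mu$ lies in the orbit closure of the bracket of $\mathfrak g$.

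If $\tau\ne0$, then $\tilde h$ has $\mathcal Q=0$ and $w=r=1/\kappa$. So (7) gives $\tilde M=(-1)\oplus M_{\mathfrak u}$. Thus, whether or not $\tau$ vanishes, $\tilde M$ has the spectrum of $-J_{\mathfrak g}$. By Lemma 2,
$$|\tilde\mu|^2=|\tilde M|^2=j,\qquad j:=\dim(\mathfrak g/\mathfrak n)+\nu>0 .$$

On the other hand, Lemma 2(a) gives $|\mu|^2\le\sqrt j\,|M|$ for every metric on $\mathfrak g$. So $\tilde\mu$ minimises $|M|^2/|\mu|^4$ on the orbit closure.

The derivative of this function at $\tilde\mu$ in the direction $\pi(\tilde M)\tilde\mu$ therefore vanishes. In that direction $|\mu|^2$ has derivative $2j$, and $|M|^2$ has derivative $4|\pi(\tilde M)\tilde\mu|^2$. Hence $|\pi(\tilde M)\tilde\mu|^2=j$. Since $\langle\pi(\tilde M)\tilde\mu,\tilde\mu\rangle=|\tilde\mu|^2=j$, we get $\pi(\tilde M)\tilde\mu=\tilde\mu$. This says that $\tilde h$ is critical. By Proposition 8(b), $h_\infty$ is an expanding soliton.

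By (N), the unitary orbit of $[\tilde\mu]$ depends only on $\mathfrak g$. The same holds for $\tilde\mu$, since its norm is fixed and unitary scalars change its phase. The limit $h_\infty=\tilde h-\tau\otimes\bar\tau$ is therefore independent of the subsequence and of the initial metric. This proves part 1.

### The case $\kappa=1$

For the metric $h/r$, the vector $A_0$ has unit length. The bracket of $\mathfrak u$ has squared norm $rz\le mr/s\to0$. By (9) and Proposition 6, $|D_0-\sigma(A_*)|\to0$.

In unitary bases adapted to the composition series, $\sigma(A_*)$ is a fixed diagonal matrix $\Lambda$ with $|\Lambda|=\operatorname{tr}\Lambda=1$. So $h/r$ converges to $\mathbb C\ltimes_\Lambda\mathbb C^m$ with its standard metric. By Proposition 8(c), this is a steady soliton.

### The case $\kappa>1$

Let $S=T/2<\infty$. The function $w$ decreases to a limit $w_S$, and $r$ also has a limit. Since $|\mu|^2=z+w/r$ is unbounded, $r\to0$. This forces $w_S<1$, and
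$$r/(S-s)\to1-w_S.$$
Thus $\int^Sds/r=\infty$. As $-w'\ge|[D_0,D_0^*]|^2/r$, we have $|[D_0,D_0^*]|\to0$ along some sequence $s_k\to S$.

Next, $|\zeta|\le\sqrt z\,|D|$. So (8) gives $|D_0'|\le z\sqrt w$, which is bounded. Each $\operatorname{tr}D_0^k$ therefore has bounded derivative and converges as $s\to S$.

Consider the accumulation points of the matrices of $D_0$ in unitary bases. They all have the same spectrum and the same squared norm $w_S$, and one of them is normal. A matrix is normal exactly when its squared norm is the sum of the squared moduli of its eigenvalues. So all accumulation points are normal, and they are unitarily conjugate.

Since $(S-s)z\to0$, the metrics $h/(S-s)$ converge. The limit has abelian $\mathfrak u$, normal $D_0$, $w=w_S$ and $r=1-w_S$. By Lemma 7 and Proposition 8(a), it is a shrinking soliton. ∎

## 7. Proofs of Theorem A and Corollary C

### Theorem A, parts 1 and 2

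Proposition 8 shows that solitons are algebraic and determines the sign of $c$. It also gives part 2, because an operator is normal for some metric exactly when it is diagonalisable.

It remains to prove uniqueness. If $\kappa\ge1$, scale two solitons so that $r=1$. Their operators $D_0$ are normal with the same spectrum, so the two metrics differ by an automorphism.

If $\kappa<1$, scale two solitons so that $c=-\frac12$. By (13), each is the limit of $h(s)/s$ along its own solution. By Theorem B(1) these limits are isometrically isomorphic.

### Theorem A, part 3

Let $\kappa<1$. If a soliton $h$ exists, we may assume that $c=-\frac12$. Then $h+\tau\otimes\bar\tau$ is critical, and Lemma 1(b) gives the stated conditions.

Conversely, assume those conditions. Then $\mathfrak n$ has a critical metric: this is trivial if $\mathfrak n$ is abelian, and follows from Proposition 8 otherwise.

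Let $\mathfrak n=\bigoplus\mathfrak n_\chi$ be the weight decomposition under $\mathfrak a$. For $X\in\mathfrak a$, the operator acting by $i\operatorname{Re}\chi(X)$ on $\mathfrak n_\chi$ is a derivation commuting with $\theta(\mathfrak s)$. These operators and $\theta(\mathfrak k)$ generate a connected group of automorphisms with compact closure. By Lemma 1(c), this group preserves a critical metric on $\mathfrak n$.

For this metric $\theta(\mathfrak k)$ is skew-Hermitian and the spaces $\mathfrak n_\chi$ are orthogonal. So $\theta(\mathfrak a)$ is normal, and $\theta(X)^*$ is a derivation for every $X\in\mathfrak r:=\mathfrak s\oplus\mathfrak a$.

Extend the metric orthogonally by (1). On $\mathfrak s$ this form is positive definite and $\mathfrak k$-invariant. On $\mathfrak a$ it equals $b-\tau\otimes\bar\tau$, which is positive definite because $\kappa<1$. Choose a unitary basis of $\mathfrak r$ contained in $\mathfrak k\cup\mathfrak a$. We compute $P$ block by block.

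- *On $\mathfrak n$.* Each basis vector of $\mathfrak r$ acts by a normal operator. As in (6), this block is $M_{\mathfrak n}$.
- *Between $X\in\mathfrak r$ and $Y\in\mathfrak n$.* The entry is $-\operatorname{tr}\big((\operatorname{ad}_{\mathfrak n}Y)\theta(X)^*\big)$. It vanishes, because $\theta(X)^*$ preserves the lower central series of $\mathfrak n$, while $\operatorname{ad}Y$ maps each term into the next.
- *On $\mathfrak r$.* The structure constants of $\mathfrak r$ are real and totally antisymmetric. Hence
$$h(PX,Y)=-\tfrac12\langle\operatorname{ad}_{\mathfrak r}X,\operatorname{ad}_{\mathfrak r}Y\rangle-\langle\theta(X),\theta(Y)\rangle+\tau(X)\overline{\tau(Y)}=-h(X,Y).$$
Here $\theta(\mathfrak s)\perp\theta(\mathfrak a)$, because $\mathfrak s$ acts tracelessly on each $\mathfrak n_\chi$.

Thus $P+I=0\oplus(M_{\mathfrak n}+I)$. This is a derivation, since $M_{\mathfrak n}$ commutes with $\theta(\mathfrak r)$. So $h$ is a soliton with $c=-\frac12$. By uniqueness, every soliton with this constant has this form. ∎

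### Corollary C

Suppose that $G$ admits a soliton. If $\kappa<1$, the limit in Theorem B is independent of the initial metric, so it is that soliton. If $\kappa\ge1$, then $\mathfrak u$ is abelian and $D_0$ is a constant diagonalisable operator. The limits found in §6 are then solitons on $\mathfrak g$ itself, and uniqueness applies.

Now let a solution on any $G$ be defined on $(-\infty,0]$. Lemma 3 gives $z(s)\le m/(s-s_0)$ for all $s_0<s$, so $z=0$. Thus $\mathfrak u$ is abelian, $\tau\ne0$, and $D_0$ is a constant operator.

A positive concave function on $(-\infty,0]$ is nonincreasing. So $0\le w\le1$ and $r(s)\le r(0)+|s|$. From $-w'=|[D_0,D_0^*]|^2/r$ we get $|[D_0,D_0^*]|\to0$ along a sequence $s_k\to-\infty$. Hence $w(s_k)$ tends to the sum of the squared moduli of the eigenvalues of $D_0$, which is $1/\kappa$.

Since $w$ is nonincreasing and at least $1/\kappa$, it is constant. So $D_0$ is normal. By Proposition 8(c) the solution is a soliton, and it is steady or shrinking because $\kappa=1/w\ge1$. ∎
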